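\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oinf}{\mathcal{O}_{\infty}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Prim}{Prim}

\title{Corners of Cuntz-Krieger algebras via first returns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Arklint and Ruiz that the class of Cuntz-Krieger algebras is closed under stable isomorphism among unital $C^*$-algebras, and under passing to nonzero corners. A single construction produces the graph of the corner. The proof relies neither on graph moves nor on the Ara-Moreno-Pardo computation of nonstable $K$-theory.
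\end{abstract}

\maketitle

\section{Introduction}

In \cite{CK}, J.~Cuntz and W.~Krieger attached $C^*$-algebras to shifts of finite type. In the language of graphs, these are the algebras $C^*(F)$ where $F$ is finite and each vertex both emits and receives an edge. Answering a question of G.~A.~Elliott, S.~E.~Arklint and E.~Ruiz proved in \cite[Theorem~4.8]{AR} that this class contains every unital $C^*$-algebra stably isomorphic to one of its members. They deduced that it is closed under taking nonzero corners.

Their proof has four stages. First, the collapse theorem of A.~S{\o}rensen \cite{So} reduces the problem to graphs with a loop at every vertex. Second, a full projection is put in normal form, using the description of projections and the weak cancellation theorem of P.~Ara, M.~A.~Moreno and E.~Pardo \cite{AMP}. Third, the corner is identified inside the algebra of the stabilized graph of \cite{AT}. Fourth, two more isomorphism theorems remove the sources created by the third stage. Corners that are not full need a further argument. The theorem was later extended to unital graph algebras by Arklint, J.~Gabe and Ruiz \cite{AGR}, and G.~Abrams and T.~G.~Nam \cite{AN} proved a version for Leavitt path algebras. These proofs also depend on collapsing and on \cite{AMP}. The latter is a substantial input: it passes through Bergman's universal ring constructions and through refinement and separativity of the graph monoid.

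We prove in Theorem~\ref{t:corners} that if $E$ is finite and has no sinks, then the corner of $C^*(E)\otimes\K$ by any nonzero projection $p\in C^*(E)\otimes\K$ is a Cuntz-Krieger algebra. The theorem on stable isomorphism, Theorem~\ref{t:main}, follows at once. There are two simplifications.

The first is to leave $E$ alone and adjust only the projection. When a vertex projection is expanded by the Cuntz-Krieger relation, the support of a sum of vertex projections never loses contact with a cycle. So the support can be made to meet every cycle that it can reach (Lemma~\ref{l:recurrent}). The corner is then the algebra of a graph of first returns, with generators of the form $s_\mu\otimes\theta_{ij}$, where the $\theta_{ij}$ are matrix units (Proposition~\ref{p:tower}). This one isomorphism replaces the first, third and fourth stages above, and fullness plays no role.

The second concerns the only part of \cite{AMP} that is still needed, namely that every projection is equivalent to a direct sum of vertex projections. We prove this in Proposition~\ref{p:standard} by lifting one partial isometry from a quotient. The $K$-theory required is then just that of simple Cuntz-Krieger algebras, due to Cuntz \cite{Cu1,Cu2}.

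Several ingredients come from earlier work. The graph of first returns, the identity \eqref{e:return}, and the use of a weighted gauge action are found in the contraction theorem of T.~Crisp and D.~Gow \cite[Theorem~3.1]{CG}; see also \cite{Cr}. Proposition~\ref{p:tower} is a version of their argument with multiplicities. These are handled by a delay, or discrete suspension, as in \cite{BP,Ma}. Expansion of vertex projections is used in both \cite{AMP} and \cite{AR}, and \cite[Section~7]{AMP} also argues by induction over ideals. Our lifting step adapts a device familiar from real rank zero (compare \cite{BrP}); the point is that only one of the two projections involved has to be cut down. A related compression estimate appears in work of Y.~M.~Chan \cite[Section~5]{Ch} on the Cuntz semigroup.

\section{Definitions and preliminaries}

\begin{definition}
A \emph{graph} $E=(E^0,E^1,r,s)$ is directed and countable, with $E^0\neq\emptyset$. A vertex is a \emph{sink} if it emits no edge, a \emph{source} if it receives no edge, and \emph{regular} if it emits a finite, nonzero number of edges. The algebra $C^*(E)$ is universal for \emph{Cuntz-Krieger $E$-families}. Such a family consists of mutually orthogonal projections $p_v$ ($v\in E^0$) and partial isometries $s_e$ ($e\in E^1$) with mutually orthogonal ranges, such that
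\[
s_e^*s_e=p_{r(e)},\qquad s_es_e^*\le p_{s(e)},\qquad
p_v=\sum_{s(e)=v}s_es_e^*\quad\text{for regular }v.
\]
A \emph{Cuntz-Krieger algebra} is a $C^*$-algebra isomorphic to $C^*(F)$ for some finite graph $F$ without sinks or sources. As in \cite{AR}, cycles without exits are allowed.
\end{definition}

\begin{definition}
A \emph{path} of length $|\mu|=n$ is a word $\mu=e_1\cdots e_n$ with $r(e_i)=s(e_{i+1})$, and we put $s_\mu=s_{e_1}\cdots s_{e_n}$. A vertex $v$ is a path of length zero, with $s_v=p_v$. A \emph{cycle} is a path $e_1\cdots e_n$, $n\ge1$, such that $r(e_n)=s(e_1)$ and the vertices $s(e_i)$ are distinct. Thus a finite graph has finitely many cycles.

For $S\subseteq E^0$, let $H(S)\supseteq S$ be the set of ranges of paths that start in $S$. The set $S$ is \emph{hereditary} if $H(S)=S$, and $E$ is \emph{strongly connected} if $\emptyset$ and $E^0$ are its only hereditary sets.
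\end{definition}

The projections $p_v$ in $C^*(E)$ are nonzero, and the elements $s_\alpha s_\beta^*$ with $r(\alpha)=r(\beta)$ span a dense subspace. Moreover, $s_\alpha^*s_\beta=0$ unless one of $\alpha,\beta$ extends the other. If $E$ is finite and has no sinks, then iterating the last Cuntz-Krieger relation gives
\begin{equation}\label{e:level}
p_v=\sum_{s(\mu)=v,\ |\mu|=n}s_\mu s_\mu^*\qquad(v\in E^0,\ n\ge0).
\end{equation}

We use four standard results. In the first three, $E$ is finite and has no sinks.

\begin{itemize}
\item[(F1)] \cite[Theorem~2.1]{BPRS}. Let $\{Q_v,T_e\}$ be a Cuntz-Krieger $E$-family in a $C^*$-algebra $D$, with every $Q_v\ne0$. Suppose that a strongly continuous action $\rho$ of $\T$ on $D$ satisfies $\rho_z(Q_v)=Q_v$ and $\rho_z(T_e)=zT_e$. Then the induced homomorphism $C^*(E)\to D$ is injective.

\item[(F2)] \cite[Theorem~4.1 and Lemma~4.2]{BPRS}. Let $H\neq\emptyset$ be hereditary, let $h=\sum_{v\in H}p_v$, and let $I$ be the closed ideal generated by $h$. Then $hC^*(E)h$ is the algebra of the subgraph $(H,s^{-1}(H))$. If $I\ne C^*(E)$, then $C^*(E)/I$ is the algebra of the subgraph $(W,r^{-1}(W))$, where $W=\{v\mid p_v\notin I\}$. Both identifications preserve the canonical generators. Neither subgraph has a sink; for the second, this is because $p_v\in I$ whenever $p_{r(e)}\in I$ for all $e\in s^{-1}(v)$.

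\item[(F3)] If $E$ is strongly connected and is not a single cycle, then $C^*(E)$ is simple and purely infinite \cite[Propositions~5.1 and~5.3]{BPRS}. Hence nonzero projections in $C^*(E)\otimes\K$ with the same $K_0$-class are Murray-von Neumann equivalent \cite[Section~1]{Cu1}.

\item[(F4)] \cite[Proposition~3.1]{Cu2}, \cite[Theorem~3.1]{DT}. Let $E^0$ be finite, and let $V$ be the set of regular vertices. Then $K_0(C^*(E))$ and $K_1(C^*(E))$ are the cokernel and kernel of the map $\Z^V\to\Z^{E^0}$ given by $\delta_v\mapsto\delta_v-\sum_{s(e)=v}\delta_{r(e)}$. The class of $\delta_v$ in the cokernel corresponds to $[p_v]$.
\end{itemize}

We write $\theta_{ij}$ ($i,j\geq 1$) for the matrix units of $\K$, and $\sim$ for Murray-von Neumann equivalence. Equivalent projections have isomorphic corners. We also need an elementary fact.

\begin{itemize}
\item[(F5)] If a projection $h$ in a $C^*$-algebra $B$ generates the closed ideal $I$, then every projection $p\in I\otimes\K$ is equivalent to one in $hBh\otimes\K$.
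\end{itemize}

Indeed, since $p$ is a projection in the closed ideal generated by $h\otimes\theta_{11}$, it is a finite sum $\sum_ix_i^*(h\otimes\theta_{11})x_i$. Then $t=\sum_i(h\otimes\theta_{i1})x_i$ satisfies $t^*t=p$ and $tt^*\in hBh\otimes\K$.

\section{Corners given by sums of vertex projections}

In this section, except in Corollary~\ref{c:graphs}, $E$ is a finite graph with no sinks.

\begin{definition}
For a vector $m=(m_v)_{v\in E^0}$ of nonnegative integers, put
\[
S_m=\{v\mid m_v>0\},\qquad
P_m=\sum_{v\in E^0}\sum_{i=1}^{m_v}p_v\otimes\theta_{ii}\in C^*(E)\otimes\K .
\]
A projection is \emph{standard} if it is equivalent to some $P_m$. A nonzero vector $m$ is \emph{recurrent} if
\begin{itemize}
\item[(R1)] every cycle with vertices in $H(S_m)$ meets $S_m$, and
\item[(R2)] every vertex of $S_m$ is the range of a path of positive length that starts in $S_m$.
\end{itemize}
\end{definition}

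Each projection $s_\mu s_\mu^*\otimes\theta_{ii}$ is standard, being equivalent to $p_{r(\mu)}\otimes\theta_{11}$. Finite orthogonal sums of standard projections are also standard.

\begin{lemma}\label{l:recurrent}
Every nonzero standard projection $p$ is equivalent to $P_m$ for some recurrent $m$.
\end{lemma}

\begin{proof}
To \emph{expand} a vector $m$ at a vertex $v\in S_m$ is to replace it by
\[
m'=m-\delta_v+\sum_{s(e)=v}\delta_{r(e)}.
\]
The Cuntz-Krieger relations give $P_{m'}\sim P_m$, and clearly $H(S_{m'})\subseteq H(S_m)$. Every cycle that meets $S_m$ also meets $S_{m'}$. Indeed, only $v$ can leave the support, and if the cycle passes through $v$, then its next vertex lies in $S_{m'}$.

Among the vectors with $P_m\sim p$, choose $m$ so that $S_m$ meets as many cycles as possible and, subject to this, so that $|H(S_m)|$ is as small as possible.

Suppose that a cycle in $H(S_m)$ misses $S_m$. Take a path $e_1\cdots e_n$ from $S_m$ to this cycle, and expand successively at $s(e_1),\dots,s(e_n)$. The new support contains $r(e_n)$, so it meets more cycles than $S_m$. This contradiction proves (R1).

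Suppose that (R2) fails at $v\in S_m$. Then there is no edge from $v$ to $v$, so expanding $m_v$ times at $v$ gives a vector with support $(S_m\setminus\{v\})\cup r(s^{-1}(v))$. No path leads from this set to $v$. Thus $H(S_m)$ has shrunk and no cycle has been lost, which is again a contradiction.
\end{proof}

\begin{definition}
Let $m$ be recurrent and write $S=S_m$. For $v\in H(S)$, let $R_v$ be the set of paths $e_1\cdots e_n$ starting at $v$ such that $n\ge1$, $r(e_n)\in S$, and $r(e_i)\notin S$ for $1\le i<n$. The graph $E(m)$ has vertices $(v,i)$, for $v\in S$ and $1\le i\le m_v$, and edges
\begin{align*}
a_{v,i}&\colon (v,i)\longrightarrow(v,i+1) && (v\in S,\ 1\le i<m_v),\\
b_\mu&\colon (v,m_v)\longrightarrow(r(\mu),1) && (v\in S,\ \mu\in R_v).
\end{align*}
\end{definition}

\begin{example}
Let $E$ have two vertices $v,w$, a loop at each, and one edge from $v$ to $w$. The vector $\delta_v$ fails (R1), as its support misses the loop at $w$. One expansion gives the recurrent vector $m=\delta_v+\delta_w$, for which $E(m)\cong E$. If instead $E$ is a single cycle, then every $m\ne0$ is recurrent, and $E(m)$ is a cycle of length $\sum_vm_v$.
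\end{example}

\begin{proposition}\label{p:tower}
If $m$ is recurrent, then $E(m)$ is a finite graph without sinks or sources, and
\[
C^*(E(m))\cong P_m(C^*(E)\otimes\K)P_m .
\]
\end{proposition}

\begin{proof}
Put $S=S_m$ and $N=|E^0|$, and let $v\in H(S)$. Every path $e_1\cdots e_N$ starting at $v$ has some $r(e_i)\in S$. Otherwise two of the $N$ vertices $r(e_i)\in E^0\setminus S$ would coincide, giving a cycle that violates (R1). Hence the paths in $R_v$ have length at most $N$, and each path of length $N$ starting at $v$ has exactly one initial segment in $R_v$. Grouping the terms of \eqref{e:level} by this segment gives
\begin{equation}\label{e:return}
p_v=\sum_{\mu\in R_v}s_\mu s_\mu^*\qquad(v\in H(S)),
\end{equation}
a sum of mutually orthogonal projections. In particular $R_v$ is finite and nonempty, so $E(m)$ is finite and has no sinks.

Cutting at the visits to $S$ writes any path of positive length from $S$ to $S$ as a concatenation of paths in $\bigcup_{v\in S}R_v$. So by (R2), each vertex $(v,1)$ receives an edge $b_\mu$. Since $(v,i+1)$ receives $a_{v,i}$, the graph $E(m)$ has no sources.

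Define elements of $P_m(C^*(E)\otimes\K)P_m$ by
\[
Q_{(v,i)}=p_v\otimes\theta_{ii},\qquad
T_{a_{v,i}}=p_v\otimes\theta_{i,i+1},\qquad
T_{b_\mu}=s_\mu\otimes\theta_{m_v,1}\quad(\mu\in R_v).
\]
The $Q_{(v,i)}$ are nonzero, mutually orthogonal projections, and
\begin{align*}
T_{a_{v,i}}^*T_{a_{v,i}}&=Q_{(v,i+1)}, & T_{a_{v,i}}T_{a_{v,i}}^*&=Q_{(v,i)},\\
T_{b_\mu}^*T_{b_\mu}&=Q_{(r(\mu),1)}, & \sum_{\mu\in R_v}T_{b_\mu}T_{b_\mu}^*&=Q_{(v,m_v)},
\end{align*}
the last by \eqref{e:return}. So we have a Cuntz-Krieger $E(m)$-family, and hence a homomorphism $\phi\colon C^*(E(m))\to P_m(C^*(E)\otimes\K)P_m$.

To see that $\phi$ is injective, let $\T$ act on $C^*(E)$ and on $\K$ by
\[
\sigma_z(p_v)=p_v,\qquad\sigma_z(s_e)=z^{m_{s(e)}}s_e,\qquad\tau_z(\theta_{ij})=z^{j-i}\theta_{ij}.
\]
Here $\sigma_z$ exists by universality, and $\tau_z$ is conjugation by a diagonal unitary. Both actions are strongly continuous, as one checks on generators. The automorphism $\sigma_z\otimes\tau_z$ fixes $Q_{(v,i)}$ and multiplies $T_{a_{v,i}}$ by $z$. If $v\in S$ and $\mu\in R_v$, then only the first edge of $\mu$ starts in $S$, so $T_{b_\mu}$ is multiplied by $z^{m_v}z^{1-m_v}=z$. By (F1), $\phi$ is injective.

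To see that $\phi$ is surjective, let $D$ be its image. The elements $Q_{(v,i)}$ and $T_{a_{v,i}}$ generate all $p_v\otimes\theta_{ij}$ with $i,j\le m_v$. Therefore $D$ contains $s_\mu\otimes\theta_{11}$ for $v\in S$ and $\mu\in R_v$. Taking products, $D$ contains $s_\lambda\otimes\theta_{i1}$ for every path $\lambda$ from $S$ to $S$ and every $i\le m_{s(\lambda)}$. The corner is the closed span of the elements $s_\alpha s_\beta^*\otimes\theta_{ij}$ with $r(\alpha)=r(\beta)$, $i\le m_{s(\alpha)}$ and $j\le m_{s(\beta)}$. For such an element, $\alpha$ and $\beta$ start in $S$, so $r(\alpha)\in H(S)$. Now \eqref{e:return} gives
\[
s_\alpha s_\beta^*\otimes\theta_{ij}
=\sum_{\mu\in R_{r(\alpha)}}(s_{\alpha\mu}\otimes\theta_{i1})(s_{\beta\mu}\otimes\theta_{j1})^*\in D.\qedhere
\]
\end{proof}

The characterization obtained in \cite[Section~3]{AR} is a by-product. It is not used below.

\begin{corollary}\label{c:graphs}
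For any graph $E$, the following conditions are equivalent.
\begin{itemize}
\item[(1)] $E$ is finite and has no sinks.
\item[(2)] $C^*(E)$ is a Cuntz-Krieger algebra.
\item[(3)] $C^*(E)$ has a unit, and its $K_0$- and $K_1$-groups have equal rank.
\end{itemize}
\end{corollary}

\begin{proof}
For (1)$\Rightarrow$(2), apply Lemma~\ref{l:recurrent} and Proposition~\ref{p:tower} to $1\otimes\theta_{11}=P_{(1,\dots,1)}$. A graph algebra is unital exactly when the graph has finitely many vertices. In that case (F4) shows that $\rank K_0-\rank K_1$ is the number of vertices that are not regular. This gives (2)$\Rightarrow$(3) and (3)$\Rightarrow$(1).
\end{proof}

\section{Arbitrary corners and stable isomorphism}

It remains to show that all projections are standard. This is a consequence of \cite[Theorems~3.5 and~7.1]{AMP}, but we prove it directly, beginning with the classical case.

\begin{lemma}\label{l:connected}
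Let $E$ be a strongly connected finite graph with no sinks. Then every projection $p\in C^*(E)\otimes\K$ is standard.
\end{lemma}

\begin{proof}
We may assume $p\ne0$. Suppose first that $E$ is a single cycle, and fix a vertex $v$. All vertex projections are equivalent, so $p_v$ is full. The graph $E(\delta_v)$ is a single loop, so $p_vC^*(E)p_v\cong C(\T)$ by Proposition~\ref{p:tower}. Complex vector bundles over the circle are trivial, so (F5) gives $p\sim P_{k\delta_v}$ for some $k$.

Otherwise $E$ has more edges than vertices, so some vertex $w$ receives two edges. Let $c_v$ be the number of paths of length $N=|E^0|$ that end at $v$. Then $c_v\ge2$: take a path of length less than $N$ from $w$ to $v$, precede it by either of the two edges, and extend it backwards to length $N$. By \eqref{e:level}, $\sum_v[p_v]=\sum_vc_v[p_v]$ in $K_0(C^*(E))$. Thus
\[
\sum_v(c_v-1)[p_v]=0,
\]
with all coefficients positive. By (F4), $[p]=\sum_vm_v[p_v]$ for some integers $m_v$. After adding a multiple of the displayed relation, all $m_v$ are positive. Then $p\sim P_m$ by (F3).
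\end{proof}

\begin{proposition}\label{p:standard}
Let $E$ be a finite graph with no sinks. Then every projection $p\in C^*(E)\otimes\K$ is standard.
\end{proposition}

\begin{proof}
We use induction on $|E^0|$. By Lemma~\ref{l:connected}, we may assume that there is a hereditary set $H$ other than $\emptyset$ and $E^0$. Let $I$ be as in (F2), put $J=I\otimes\K$, and let $\pi$ be the quotient map of $C^*(E)\otimes\K$ with kernel $J$. The induction hypothesis applies to both subgraphs in (F2).

Applied to the first subgraph, together with (F5), it shows that every projection in $J$ is standard. In particular, we may assume $I\ne C^*(E)$. Applied to the second, it gives a projection $q=P_m$ in $C^*(E)\otimes\K$ with $\pi(q)\sim\pi(p)$. Lift a partial isometry implementing this equivalence, and multiply the lift by $p$ on the left and by $q$ on the right. We obtain an element $x=pxq$ with
\[
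\pi(x^*x)=\pi(q),\qquad\pi(xx^*)=\pi(p).
\]

For $n\ge1$, consider the standard projection
\[
q_n=\sum_{|\mu|=n,\ r(\mu)\notin H}\ \sum_{i=1}^{m_{s(\mu)}}s_\mu s_\mu^*\otimes\theta_{ii}.
\]
By \eqref{e:level}, $q-q_n$ is the corresponding sum over the paths with $r(\mu)\in H$. So $q_n\le q$ and $\pi(q_n)=\pi(q)$.

We claim that $\|q_na\|\to0$ for every $a\in J$. It suffices to consider nonzero elements $a=s_\alpha s_\beta^*p_vb\otimes\theta_{ij}$ with $v\in H$ and $b\in C^*(E)$, since these span a dense subspace of $J$. Here $s(\beta)=v$, so $r(\alpha)=r(\beta)\in H$. As $H$ is hereditary, no path ending outside $H$ extends $\alpha$. Hence $q_na=0$ once $n\ge|\alpha|$, which proves the claim.

Since $x^*x-q\in J$, we can therefore fix $n$ such that $y=xq_n$ satisfies
\[
\|y^*y-q_n\|=\|q_n(x^*x-q)q_n\|<1.
\]
Then $y^*y$ is invertible in $q_n(C^*(E)\otimes\K)q_n$. Put $t=y(y^*y)^{-1/2}$, with the inverse taken in that corner (and $t=0$ if $q_n=0$). We have $t^*t=q_n$ and $pt=t$. Also $\pi(t)=\pi(x)$, because $\pi(y)=\pi(x)$ and $\pi(y^*y)=\pi(q_n)$. Thus $tt^*$ is a standard subprojection of $p$, and the projection $p-tt^*$ lies in $J$ and so is standard too. Hence their sum $p$ is standard.
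\end{proof}

\begin{theorem}\label{t:corners}
Let $B=C^*(E)$, where $E$ is a finite graph with no sinks; for instance, let $B$ be a Cuntz-Krieger algebra. Then $p(B\otimes\K)p$ is a Cuntz-Krieger algebra for every nonzero projection $p\in B\otimes\K$. So is $pBp$ for every nonzero projection $p\in B$.
\end{theorem}

\begin{proof}
By Proposition~\ref{p:standard} and Lemma~\ref{l:recurrent}, $p\sim P_m$ for some recurrent $m$. By Proposition~\ref{p:tower}, $p(B\otimes\K)p$ is isomorphic to the Cuntz-Krieger algebra $C^*(E(m))$. For $p\in B$, apply this to $p\otimes\theta_{11}$.
\end{proof}

We now obtain \cite[Theorem~4.8]{AR}. Its second part follows from the first by Kirchberg's classification theorem, just as in \cite{AR}.

\begin{theorem}\label{t:main}
The following hold for every unital $C^*$-algebra $A$.
\begin{itemize}
\item[(1)] If $A\otimes\K\cong B\otimes\K$ for some Cuntz-Krieger algebra $B$, then $A$ is a Cuntz-Krieger algebra.
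\item[(2)] Suppose that $A$ is separable and nuclear, and that $X=\Prim(A)$ is finite. Suppose also that $A\otimes\Oinf$ is $KK_X$-equivalent to a Cuntz-Krieger algebra $B$ of real rank zero with $\Prim(B)\cong X$. Then $A\otimes\Oinf$ is a Cuntz-Krieger algebra of real rank zero.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Let $p\in B\otimes\K$ be the image of $1_A\otimes\theta_{11}$ under an isomorphism. Then $p\neq 0$ and $A\cong p(B\otimes\K)p$, so Theorem~\ref{t:corners} applies.

(2) The algebra $B$ is separable and nuclear. As a Cuntz-Krieger algebra of real rank zero, it is purely infinite \cite[Theorems~2.3 and~2.5]{HS}. A separable, nuclear, purely infinite $C^*$-algebra of real rank zero absorbs $\Oinf$ \cite[Section~9]{KR}. By \cite[Folgerung~4.3]{Ki}, two separable, nuclear, $\Oinf$-absorbing $C^*$-algebras with primitive ideal space $X$ are stably isomorphic if they are $KK_X$-equivalent. So $A\otimes\Oinf$ is stably isomorphic to $B$. It therefore has real rank zero, and it is a Cuntz-Krieger algebra by (1).
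\end{proof}

\begin{corollary}
Let $A$ be a $C^*$-algebra and let $n\ge1$. Then $A$ is a Cuntz-Krieger algebra if and only if $\mathsf M_n(A)$ is.
\end{corollary}

\begin{proof}
The two algebras are stably isomorphic, and one is unital exactly when the other is. Apply Theorem~\ref{t:main}(1).
\end{proof}

\begin{corollary}
If $B$ is a Cuntz-Krieger algebra, then the corners $pBp$ for projections $p\in B$, and $p(B\otimes\K)p$ for projections $p\in B\otimes\K$, are semiprojective.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:corners}, each such corner is zero or a Cuntz-Krieger algebra, and the latter are semiprojective \cite[Corollary~2.24]{Bl}.
\end{proof}

\end{document}
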